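\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{hyp}{Hypothesis BPC}
\newcommand{\Ex}{\mathsf{E}}
\renewcommand{\Pr}{\mathsf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Sel}{\mathrm{Select}}
\newcommand{\lk}{\underline{\kappa}}

\title{Optimal Trade-offs between Computation and Accuracy\\ for Sparse Spiked Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how accurately a sparse spiked covariance matrix, its principal subspace and its rank can be determined within a given running time. The loss is the spectral norm, and the rank may grow with the dimension $p$. For every $t$ we construct a procedure that runs in time $p^{O(t)}$ and needs no knowledge of the sparsity, the rank or the spikes. Its rates reach the minimax rates when $t$ equals the sparsity. For every $t$ they are matched by lower bounds for low-degree tests, up to constants when the sparsity is at most $p^{1/2-\epsilon}$ and up to logarithms otherwise. Under the bipartite planted clique conjecture they are also optimal, up to $p^{o(1)}$, among all polynomial-time procedures; for the subspace this is proved when the spikes are at least the noise level or the sample is large. The rates exhibit a computational barrier governed by the rank. Unlike the known barrier for sparse PCA, it does not disappear as the sample size grows.
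\end{abstract}

\section{Introduction}

Covariance matrices and their leading eigenvectors underlie much of multivariate analysis. In high dimensions they can be estimated only under structural assumptions, and for many such assumptions the minimax rates are known. A minimax rate says nothing about the cost of attaining it. In sparse principal component analysis (PCA) the optimal procedures enumerate supports, and since the work of Berthet and Rigollet \cite{BR13} it has been understood that part of this cost is probably unavoidable.

Cai, Ma and Wu \cite{CMW15} found the minimax rates under the spectral norm for sparse spiked covariance matrices of arbitrary rank. Their estimator is given the sparsity and searches over all supports. They asked whether one can adapt to the sparsity, and what the complexity-theoretic limits of attaining these rates are. The present paper addresses both questions, for all ranks and all time budgets.

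\subsection{Sparse spiked covariance matrix model}

We observe an $n\times p$ matrix $X$ whose rows are independent $N(0,\Sigma)$ vectors, with
\begin{equation}\label{eq:model}
\Sigma=I_p+V\Lambda V',\qquad V'V=I_r,\qquad \Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_r),\quad \lambda_1\ge\dots\ge\lambda_r\ge0 .
\end{equation}
This is the spiked model of \cite{J01} with unit noise level. We use the parameter spaces of \cite{CMW15}. For $r\le k\le p$, the space $\Theta_1(k,p,r,\lambda)$ consists of the matrices \eqref{eq:model} in which $\lambda_1\le\lambda$ and $V$ has at most $k$ nonzero rows. Its subset $\Theta_0(k,p,r,\lambda,\tau)$ is defined by $\lambda_r\ge\lambda/\tau$, where $\tau$ is a constant. The union of these subsets over $0\le r\le k$ is $\Theta_2(k,p,\lambda,\tau)$.

There are three tasks: estimating $\Sigma$ over $\Theta_1$ under the loss $\|\wh\Sigma-\Sigma\|^2$, estimating $\mathrm{span}(V)$ over $\Theta_0$ under the loss $\|\wh V\wh V'-VV'\|^2$, and detecting $r$ over $\Theta_2$. Here $\|\cdot\|$ is the spectral norm. Put
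\[
\ell(s)=s\log\frac{ep}{s},\qquad \ell=\ell(k).
\]
As in \cite{CMW15}, we work in the range $\ell\le c_0n$ for a small constant $c_0$.

\subsection{Main contributions}

The effect of computation is captured by one quantity. For an integer $1\le t\le k$ let
\begin{equation}\label{eq:kappa}
\kappa_t^2=\Big(\frac{k^2}{t}\log\frac{ep}{t}\Big)\wedge p ,
\end{equation}
and let $\kappa_t=\kappa_k$ for $t>k$. Always $\kappa_t^2\ge\kappa_k^2=\ell$. We show that the following rates are attained in time $e^{\ell(t)}\,\mathrm{poly}(n,p)$:
\begin{align}
\text{covariance matrix:}\quad&\frac{\kappa_t^2+(1+\lambda)\ell+\lambda^2r}{n}\wedge\lambda^2,\label{eq:RS}\\
\text{rank detection boundary:}\quad&\lambda\asymp\frac{\kappa_t}{\sqrt n},\label{eq:Rr}\\
\text{principal subspace, above this boundary:}\quad&\frac{1+\lambda}{n\lambda^2}\big(\ell+\kappa_t\sqrt r\big).\label{eq:RV}
\end{align}
At $t=k$ these are the minimax rates of \cite{CMW15}. The procedure is not given $k$, $r$ or $\lambda$, so this case settles the question of adaptation. At $t=1$ it runs in polynomial time.

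We give two kinds of lower bounds. First, a procedure that beats \eqref{eq:RS}--\eqref{eq:RV} would solve one of two explicit testing problems. We prove unconditionally that polynomials of degree $\ell(t)$, the usual proxy for time $e^{\ell(t)}$, cannot solve them. The bounds match up to constants if $k\le p^{1/2-\epsilon}$, and up to logarithms in general. Second, we reduce the bipartite planted clique problem to the same testing problems. If that problem is hard, then the rates at $t=1$ are optimal among all polynomial-time procedures up to a factor $p^{o(1)}$. For \eqref{eq:RV} the reduction requires $\lambda\ge1$ or $n\lambda^2\ge\kappa_1^2r$.

The term $\kappa_t\sqrt r$ in \eqref{eq:RV} is the main new phenomenon. For fixed rank, computation imposes a threshold on the sample size, roughly $n\lambda^2\gtrsim k^2\wedge p$, and beyond it efficient estimators are minimax \cite{Ma13,WLL14}. The same is true for growing rank under the Frobenius norm \cite{CMW13}. Under the spectral norm it fails. Ignoring logarithms, the ratio of \eqref{eq:RV} to the minimax rate is
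\[
1+\sqrt{\frac rt}\wedge\frac{\sqrt{pr}}{k},
\]
which involves neither $n$ nor $\lambda$. For example, let $\lambda=1$, $r=k/2$, $k\le\sqrt p$ and $n\gg k^2$. The minimax rate is $k/n$, the efficient estimator of \cite{CMW13} guarantees $k^2/n$, and the optimal polynomial-time rate is $k^{3/2}/n$.

The rates also show when exhaustive search can be avoided. Above the boundary \eqref{eq:Rr}, the minimax subspace rate needs time exponential in the rank rather than in the sparsity. It needs only polynomial time once $k\gtrsim\sqrt{pr}$. The covariance matrix is estimated at the minimax rate in polynomial time whenever $(1+\lambda)\ell+\lambda^2r\gtrsim\kappa_1^2$.

\subsection{Other related work}

For a single spike the trade-off between time and sample size is well understood. Polynomial-time methods include diagonal and covariance thresholding \cite{JL09,DM16}. Searches over small subsets were introduced in \cite{DKWB,HSV20} and sharpened in \cite{dO20,Nov23}, and low-degree lower bounds appear in \cite{DKWB,dO20}. For $r=1$ our detection boundary agrees with these results up to logarithms, and we claim no novelty for that case. Reductions from planted clique to rank-one sparse PCA are given in \cite{BR13,WBS16,GMZ17,BBH18,BB19}; see \cite{BH25} for the parameter ranges they cover. Computational gaps under the spectral norm were found for a sparse submatrix of a Gaussian mean matrix in \cite{MW15}, and for sparse matrix detection in \cite{CW20}.

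Several of our tools are borrowed. Duplicating the data and regressing one copy on factor scores from the other is due to \cite{CMW13}. The semidefinite program in Section~\ref{sec:proc} is the reweighting program of robust mean estimation \cite{DKKLMS,CDG19}, with the signal rows in the role of outliers. The conversion of a graph to a Gaussian matrix follows \cite{MW15,BBH18}, and the random rotation in Proposition~\ref{prop:red}(a) follows \cite{BB19}. Lemma~\ref{lem:det} is a variant of a formula in \cite{BKW20}.

\subsection{Organization}

Section~\ref{sec:proc} describes the procedure and Section~\ref{sec:upper} gives its rates. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:prec} treats the precision matrix and the eigenvalues, and Section~\ref{sec:disc} discusses what remains open. All proofs are in Section~\ref{sec:proofs}.

\section{Estimation Procedure}\label{sec:proc}

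\paragraph{Notation}
For a matrix $Y$ with $p$ rows and $T\subset[p]$, $Y_T$ is the submatrix of rows in $T$, and $\Pi_T$ is the coordinate projection onto $T$. We write $\sigma_j(\cdot)$ for the $j$th largest singular value and $|\cdot|$ for the Euclidean norm or the cardinality. A standard Gaussian matrix has independent $N(0,1)$ entries. The function $\ell(\cdot)$ is increasing and concave on $[0,p]$, with $\ell(0)=0$ and $\ell(1)=\log(ep)$. Define
\[
\psi_m(s)=\sqrt{m\,\ell(s)}+\ell(s),\qquad \varphi_m=\sqrt{p(m+\log p)}+m+\log p .
\]
We fix a constant $\gamma\ge1$, which controls error probabilities, and let $C_1=C_1(\gamma)$ be the constant of Lemma~\ref{lem:gauss}. The constants in $\lesssim$ and $\asymp$, and the generic constants $c$ and $C$, depend at most on $\gamma$ and $\tau$ unless otherwise indicated. Algorithms may do real arithmetic and draw Gaussian variables, as is customary in this subject.

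\paragraph{Row selection}
The basic step takes a $p\times m$ matrix $Y$ with rows $y_1,\dots,y_p$ and returns a set of rows $\Sel(Y)=J_a\cup J_b$.

The set $J_a$ is built greedily, starting from the empty set. Call a nonempty set $T\subset J_a^c$ \emph{significant} if
\begin{equation}\label{eq:sig}
|T|\le t\qquad\text{and}\qquad\|Y_T\|^2>m+3C_1\psi_m(|T|).
\end{equation}
While a significant set exists, add one of the smallest cardinality to $J_a$. Taking a smallest one is what keeps noise rows from accumulating.

The set $J_b$ comes from the semidefinite program
\begin{equation}\label{eq:sdp}
\text{minimize}\ \sum_i\omega_i\quad\text{over }\omega\in[0,1]^p\quad\text{subject to}\quad\sum_i(1-\omega_i)\,y_iy_i'\preceq(p+C_1\varphi_m)I_m .
\end{equation}
Find a feasible $\omega$ whose value is within one of the optimum, and put $J_b=\{i:\omega_i\ge1/2\}$.

There are at most $e^{\ell(t)}$ sets of size at most $t$, so the running time is $e^{\ell(t)}\mathrm{poly}(m,p)$. The selection does not try to recover the support. It aims only to leave behind rows of small joint spectral norm.

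\begin{prop}\label{prop:select}
Let $Y=\Gamma+Z$, where $Z$ is standard Gaussian and $\Gamma\in\RR^{p\times m}$ is fixed and has at most $k$ nonzero rows. With probability at least $1-Cp^{-\gamma}$, the set $J=\Sel(Y)$ satisfies $|J|\le Ck$ and, unless $\kappa_t^2=p<m/2$,
\[
\|\Gamma_{J^c}\|^2\lesssim\kappa_t\sqrt m+\ell .
\]
\end{prop}

\paragraph{Estimators}
The procedure applies the selection twice, first with $m=n$ and then with $m\le2r$.
\begin{enumerate}
\item Draw an $n\times p$ standard Gaussian matrix $W$. Put $X_0=(X+W)/\sqrt2$ and $X_1=(X-W)/\sqrt2$.
\item Let $J_1=\Sel(X_0')$ and $J_2=[p]$. For $j=1,2$, keep the left singular vectors of $X_0\Pi_{J_j}$ whose squared singular values exceed $n+C_1\psi_n(|J_j|)$, and let $r_j$ be their number. Let $L$ be a matrix whose columns are an orthonormal basis for the span of all the vectors kept.
\item Put $Y=X_1'L$ and $\wh J=\Sel(Y)$. If no vector was kept, put $\wh J=\emptyset$.
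\end{enumerate}
The rank estimator is $\wh r=r_1\vee r_2$. The subspace estimator $\wh V$ consists of the $\wh r$ leading left singular vectors of $\Pi_{\wh J}Y$. The covariance estimator $\wh\Sigma$ agrees with $X'X/n$ on $\wh J\times\wh J$ and with $I_p$ elsewhere.

\section{Upper Bounds}\label{sec:upper}

Throughout this section $t\ge1$ is arbitrary and $\ell\le c_0n$, where $c_0>0$ depends only on $\gamma$. We begin with the covariance matrix.

\begin{theorem}\label{thm:S}
Suppose that $n\le p^\nu$ and $\gamma\ge2\nu+4$. Then
\[
\sup_{\Sigma\in\Theta_1(k,p,r,\lambda)}\Ex\|\wh\Sigma-\Sigma\|^2\lesssim\frac{\kappa_t^2+(1+\lambda)\ell+\lambda^2r}{n}.
\]
\end{theorem}

The remaining bound $\lambda^2$ in \eqref{eq:RS} is attained by the estimator $I_p$. The next result concerns the rank.

\begin{theorem}\label{thm:r}
There is a constant $\beta=\beta(\gamma)$ with the following property. If $\Sigma\in\Theta_1(k,p,r,\lambda)$, and either $r=0$ or $\lambda_r\ge\beta\kappa_t/\sqrt n$, then $\Pr(\wh r\ne r)\le Cp^{-\gamma}$.
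\end{theorem}

Finally we turn to the principal subspace.

\begin{theorem}\label{thm:V}
Suppose that $n\vee\lambda\le p^\nu$ and $\gamma\ge2\nu$. If $\Sigma\in\Theta_1(k,p,r,\lambda)$ and $\lambda_r\ge\beta\kappa_t/\sqrt n$, then
\[
\Ex\|\wh V\wh V'-VV'\|^2\lesssim\frac{1+\lambda_r}{n\lambda_r^2}\big(\ell+\kappa_t\sqrt r\big).
\]
\end{theorem}

Over $\Theta_0$ this is \eqref{eq:RV}. In contrast with \cite{CMW15}, Theorems~\ref{thm:r} and \ref{thm:V} do not require $\lambda_1/\lambda_r$ to be bounded.

\section{Lower Bounds and Optimal Rates of Convergence}\label{sec:lower}

In this section $2\le2r\le k$, $\ell\le n$ and $\tau>1$. Procedures may depend on all the parameters. We use the following statistical bounds from \cite[Theorems 4 and 5]{CMW15}. For all estimators, the maximum risks over $\Theta_1$ and $\Theta_0$ are at least a constant times
\begin{equation}\label{eq:stat}
\frac{(1+\lambda)\ell+\lambda^2r}{n}\wedge\lambda^2\qquad\text{and}\qquad\frac{(1+\lambda)\ell}{n\lambda^2}\wedge1,
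\end{equation}
respectively. Moreover, there is $\beta_0\in(0,1)$ such that if $n\lambda^2\le\beta_0\ell$, then the maximum error probability of every rank estimator over $\Theta_2$ is at least a positive constant. It remains to account for the terms that involve $\kappa_t$.

\subsection{Two testing problems}

Let $N=p-r$ and $1\le b\le k/2$. Let $w$ be uniform on the vectors in $\RR^N$ with $b$ nonzero entries, each equal to $\pm b^{-1/2}$. Let $g$ be an independent uniform unit vector in $\RR^r$. In both problems we observe $n$ samples from $N(0,\Sigma)$. The first is the usual rank-one problem,
\begin{equation}\tag{T1}
H_0:\ \Sigma=I_N\qquad\text{versus}\qquad H_1:\ \Sigma=I_N+\theta ww'.
\end{equation}
In the second, $r$ spikes lie on known coordinates, and one unknown combination of them is tilted toward $w$. With $\lambda_0=\lambda/\tau$ and $\zeta^2\le1\wedge(\tau-1)$, we test
\begin{equation}\tag{T2}
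H_0:\ \Sigma=I_p+A_0A_0'\qquad\text{versus}\qquad H_1:\ \Sigma=I_p+A_\zeta A_\zeta',\qquad A_\zeta=\sqrt{\lambda_0}\begin{bmatrix}I_r\\ \zeta wg'\end{bmatrix}.
\end{equation}
The spikes in (T2) equal $\lambda_0$ or $\lambda_0(1+\zeta^2)$, so both hypotheses lie in $\Theta_0$. We say that a test \emph{solves} a problem, along a sequence of parameters, if the sum of its two error probabilities tends to zero.

\begin{prop}\label{prop:test}
Each of the following estimators yields a test with the same running time, up to an added polynomial.
\begin{enumerate}
\item[(a)] A covariance estimator with maximum risk $o(\theta^2)$, where $\theta\le\lambda$, solves (T1).
\item[(b)] A rank estimator with vanishing maximum error solves (T1) with $\theta=\lambda$.
\item[(c)] If $n(\lambda\wedge1)^2\to\infty$, a subspace estimator with vanishing maximum risk solves (T1) with $\theta=\lambda$ and $2n$ samples.
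\item[(d)] A subspace estimator with maximum risk $o(\zeta^2)$ solves (T2).
\end{enumerate}
\end{prop}

\subsection{Lower bounds for all time budgets}

For a testing problem let
\[
\Adv_D=\sup\big\{\Ex_{H_1}f\big/(\Ex_{H_0}f^2)^{1/2}:\ f\ne0\text{ is a polynomial in the data of degree at most }D\big\}.
\]
If $\Adv_D$ is bounded, then no such polynomial has means under the two hypotheses that differ by an unbounded multiple of its null standard deviation. This is the standard evidence that tests running in time about $e^D$ fail \cite{Hop18,DKWB}. Put
\[
\lk_D^2=\Big(\frac{k^2}{D}\log^2\Big(e+\frac{p}{k^2}\Big)\Big)\wedge p .
\]

\begin{theorem}\label{thm:ld}
Let $b=\lfloor k/2\rfloor$ and $1\le D\le n$. There are absolute constants $c,C>0$ such that $\Adv_D\le C$
\begin{enumerate}
\item[(a)] in (T1), whenever $\theta\le c\,\lk_D/\sqrt n$;
\item[(b)] in (T2), whenever $n\lambda^2\ge r$ and $\zeta^2\le c\,(1+\lambda)\,\lk_D\sqrt r/(n\lambda^2)$.
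\end{enumerate}
\end{theorem}

Take $t\le k$ and $D=\ell(t)$, the exponent in the running time of our procedure. Then $\lk_D\ge\kappa_t/\log(ep)$. If $k\le p^{1/2-\epsilon}$, then $\lk_D\asymp\kappa_t$, with constants depending on $\epsilon$. In view of Proposition~\ref{prop:test} and \eqref{eq:stat}, every term of \eqref{eq:RS}--\eqref{eq:RV} is therefore matched. The condition $n\lambda^2\ge r$ costs nothing, since otherwise \eqref{eq:stat} already rules out consistent estimation of the subspace.

\subsection{Lower bounds for all polynomial-time procedures}

Theorem~\ref{thm:ld} concerns a restricted class of tests. To reach general algorithms we use reductions. Let $\mathrm G(m,s)$ be the problem of testing, from an $m\times N$ matrix $Y$,
\[
H_0:\ Y=Z\qquad\text{versus}\qquad H_1:\ Y=s\,gw'+Z .
\]
Here $Z$ is standard Gaussian, $w$ is as above, and $g$ is a uniform unit vector in $\RR^m$.

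\begin{prop}\label{prop:red}
Let $n\to\infty$. There are polynomial-time maps that send the two hypotheses of the first problem below to those of the second, up to $o(1)$ in total variation:
\begin{enumerate}
\item[(a)] $\mathrm G(m,s)$ to (T1), if $m\le n$ and $\theta\le s^2/(2n)$;
\item[(b)] $\mathrm G(r,s)$ to (T2), if $\zeta^2\le s^2(1+\lambda)/(36n\lambda^2)$ and either $\lambda\ge1$ or $s^4=o(n\lambda^2)$.
\end{enumerate}
\end{prop}

Part (b) explains the second barrier. Estimating a subspace of rank $r$ from any number of samples contains a rank-one sparse problem with only $r$ samples. Since the maps are efficient, they transfer lower bounds for any superpolynomial running time as well.

In the bipartite planted clique problem one observes an $m\times N$ matrix of independent fair bits. Under the alternative, a uniformly chosen $a\times b$ submatrix is set to one. The following is a weak form of the conjecture of Brennan and Bresler \cite{BB20}.

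\begin{hyp}
Fix $\eta>0$, and consider any sequence with $N\to\infty$, $\log m\asymp\log N$, $a\le m^{1/2-\eta}$ and $b\le N^{1/2-\eta}$. No randomized polynomial-time test solves the bipartite planted clique problem along this sequence.
\end{hyp}

\begin{theorem}\label{thm:bpc}
Assume Hypothesis BPC, fix $\epsilon,\nu>0$, and write $\kappa=\kappa_1$. Consider any sequence of parameters with $p\to\infty$ and $n\le p^\nu$. Every randomized polynomial-time procedure obeys the following bounds.
\begin{enumerate}
\item[(a)] For all large $p$,
\[
\sup_{\Theta_1}\Ex\|\widetilde\Sigma-\Sigma\|^2\ge p^{-\epsilon}\Big(\frac{\kappa^2+(1+\lambda)\ell+\lambda^2r}{n}\wedge\lambda^2\Big).
\]
\item[(b)] If $\lambda\le p^{-\epsilon}\kappa/\sqrt n$, then $\sup_{\Theta_2}\Pr(\widetilde r\ne r)$ and $\sup_{\Theta_0}\Ex\|\widetilde V\widetilde V'-VV'\|^2$ are bounded away from zero for large $p$.
\item[(c)] If $\lambda\ge1$ or $n\lambda^2\ge\kappa^2r$, then for all large $p$,
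\[
\sup_{\Theta_0}\Ex\|\widetilde V\widetilde V'-VV'\|^2\ge p^{-\epsilon}\Big(\frac{(1+\lambda)(\ell+\kappa\sqrt r)}{n\lambda^2}\wedge1\Big).
\]
\end{enumerate}
\end{theorem}

\section{Estimation of Precision Matrix and Eigenvalues}\label{sec:prec}

Let $\lambda\asymp1$, and assume the conditions of Theorem~\ref{thm:S}. Let $\wh\Sigma_+$ be obtained from $\wh\Sigma$ by raising all eigenvalues below one to one. Since $\Sigma\succeq I_p$, Weyl's inequality gives
\[
\|\wh\Sigma_+^{-1}-\Sigma^{-1}\|\le\|\wh\Sigma_+-\Sigma\|\le2\|\wh\Sigma-\Sigma\|,\qquad \max_j|\sigma_j(\wh\Sigma)-\sigma_j(\Sigma)|\le\|\wh\Sigma-\Sigma\| .
\]
Hence the precision matrix and the whole spectrum are estimated at the squared rate $\kappa_t^2/n$. In (T1) the two precision matrices differ by $\theta/(1+\theta)$ in norm, and the two top eigenvalues differ by $\theta$. So Proposition~\ref{prop:test}(a) holds for these targets too, and the hardness of (T1) gives the corresponding lower bounds.

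\section{Discussions}\label{sec:disc}

The upper bounds and Theorem~\ref{thm:ld} are unconditional, but a low-degree bound is not a bound for all algorithms. Theorem~\ref{thm:bpc} covers all polynomial-time algorithms and rests on Hypothesis BPC. Part (c) uses this hypothesis for graphs with very unequal sides, where it is not known to follow from the ordinary planted clique conjecture.

The reduction leaves out one range, namely $\lambda<1$ and $n\lambda^2<\kappa_1^2r$ above the detection boundary. There the term $\kappa_1\sqrt r$ is supported only by Theorem~\ref{thm:ld}. The obstacle is the block $\lambda_0\zeta^2ww'$ of the covariance matrix in (T2), which is then too strong either to simulate by our method or to ignore.

For $k$ near or above $\sqrt p$, logarithmic factors separate $\kappa_t$ from $\lk_{\ell(t)}$. The rank-one results of \cite{DM16,Nov23} suggest that the logarithm in \eqref{eq:kappa} can be reduced there. Finally, Step 1 of the procedure uses Gaussian noise of known level. We have not studied other noise distributions.

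\section{Proofs}\label{sec:proofs}

We first collect three lemmas. We then prove the upper bounds and the lower bounds in the order in which they were stated.

\subsection{Technical Lemmas}

\begin{lemma}\label{lem:gauss}
Let $Y=\Gamma+Z$, where $\Gamma\in\RR^{p\times m}$ is fixed and $Z$ is standard Gaussian. For each $T\subset[p]$ let $P_T$ be a fixed orthogonal projection in $\RR^m$. There is a constant $C_1=C_1(\gamma)$ such that, with probability at least $1-Cp^{-\gamma}$, we have $\|Z'Z-pI_m\|\le C_1\varphi_m$ and, for all nonempty $T$,
\begin{gather}
\|Z_TZ_T'-mI\|\le C_1\psi_m(|T|),\qquad\|Z_TP_T\|^2\le C_1\big(\rank(P_T)+\ell(|T|)\big),\label{eq:noise}\\
\tfrac12\|\Gamma_T\|^2-C_1\psi_m(|T|)\le\|Y_T\|^2-m\le2\|\Gamma_T\|^2+C_1\psi_m(|T|).\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
By \cite[Theorem II.13]{DS01}, an $s\times m$ standard Gaussian matrix $G$ satisfies
\begin{equation}\label{eq:DS}
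\|G\|\le\sqrt s+\sqrt m+x,\qquad\|GG'-mI\|\le C\big(\sqrt{m(s+x^2)}+s+x^2\big)
\end{equation}
with probability at least $1-2e^{-x^2/2}$. Applying this to $Z'$ gives the first claim. There are at most $e^{\ell(s)}$ sets of size $s$. Taking $x^2=2(\gamma+2)\ell(s)$ and a union bound over sets and sizes gives \eqref{eq:noise}.

Apply the same argument to the projections $Q_T$ onto the row spaces of $\Gamma_T$, which have rank at most $|T|$. It gives $\|Z_TQ_T\|^2\lesssim\ell(|T|)$. Now
\[
Y_TY_T'-mI=\Gamma_T\Gamma_T'+(\Gamma_TZ_T'+Z_T\Gamma_T')+(Z_TZ_T'-mI).
\]
The middle term has norm at most $2\|\Gamma_T\|\|Z_TQ_T\|\le\frac12\|\Gamma_T\|^2+2\|Z_TQ_T\|^2$. The largest eigenvalue of the left side is $\|Y_T\|^2-m$. This proves \eqref{eq:two}, after enlarging $C_1$.
\end{proof}

\begin{lemma}\label{lem:det}
Consider testing $N(0,I)^{\otimes n}$ against the mixture of $N(0,I+M)^{\otimes n}$ over a bounded random symmetric matrix $M\succ-I$. If $\widetilde M$ is an independent copy of $M$, then
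\[
\Adv_D^2=\Ex\sum_{j\le D/2}[z^j]\det(I-zM\widetilde M)^{-n/2},
\]
where $[z^j]$ extracts the coefficient of $z^j$.
\end{lemma}

\begin{proof}
Let $h_\alpha$ be the orthonormal Hermite polynomials of the data, and let $e_\alpha(M)$ be the mean of $h_\alpha$ under $N(0,I+M)^{\otimes n}$. By Parseval's identity, $\Adv_D^2=\Ex\sum_{|\alpha|\le D}e_\alpha(M)e_\alpha(\widetilde M)$. For $x\sim N(0,I+M)$ we have $\Ex\exp(u'x-|u|^2/2)=\exp(u'Mu/2)$. Hence $e_\alpha$ vanishes for odd $|\alpha|$, and is otherwise a homogeneous polynomial in $M$ of degree $|\alpha|/2$.

For small $M$ and $\widetilde M$, the full sum $\sum_\alpha e_\alpha(M)e_\alpha(\widetilde M)$ is the inner product of the two likelihood ratios. By Gaussian integration it equals $\det(I-M\widetilde M)^{-n/2}$. Replacing $M$ by $zM$ identifies the sum over $|\alpha|=2j$ with the coefficient of $z^j$. This is an identity between polynomials, so it holds for all $M$ and $\widetilde M$.
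\end{proof}

\begin{lemma}\label{lem:rk}
Assume Hypothesis BPC and fix $\epsilon_0,\nu>0$. Let $p\to\infty$ with $k\ge p^{\epsilon_0}$, $p^{\epsilon_0}\le m\le2p^\nu$ and $p/2\le N\le p$, and put $s^2=p^{-\epsilon_0}\kappa_1\sqrt m$. There is a choice of $b\le k/2$ for which no polynomial-time test solves $\mathrm G(m,s)$.
\end{lemma}

\begin{proof}
Let $\eta=\frac14\wedge\frac{\epsilon_0}{\nu+2}$, $a=\lfloor m^{1/2-\eta}\rfloor$ and $b=\lfloor(k/2)\wedge N^{1/2-\eta}\rfloor$. Let $\phi_\mu$ be the $N(\mu,1)$ density, and take $\mu=c/\sqrt{\log(mN)}$ with $c$ so small that $\int(\phi_\mu-2\phi_0)_+\le(mN)^{-2}$. Let $f_1$ and $f_0$ be the densities proportional to $\phi_\mu\wedge2\phi_0$ and $(2\phi_0-\phi_\mu)_+$. Both can be sampled by rejection from $\phi_0$.

In a planted clique instance, replace each bit $i$ by a draw from $f_i$. The densities $f_1$ and $(f_0+f_1)/2$ are within $O((mN)^{-2})$ of $\phi_\mu$ and $\phi_0$ in total variation. Up to a total error $o(1)$, the result is therefore a standard Gaussian matrix, with mean $\mu$ added on the planted block if there is one. Multiply it on the left by a Haar orthogonal matrix, and multiply its columns by random signs. This gives an instance of $\mathrm G(m,s_0)$ with
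\[
s_0^2=\mu^2ab\ge c\,p^{-(\nu+1)\eta}(k\wedge\sqrt p)\sqrt m/\log p\ge s^2
\]
for large $p$. Rescaling and adding independent noise lowers $s_0$ to $s$.
\end{proof}

\subsection{Proofs of the Upper Bounds}

In this subsection $\kappa=\kappa_t$.

\begin{proof}[Proof of Proposition~\ref{prop:select}]
We work on the event of Lemma~\ref{lem:gauss}. Let $K$ be the set of nonzero rows of $\Gamma$, and write $\psi=\psi_m$.

$1^\circ$ \emph{The size of $J_a$.} Let $T$ be a set added by the greedy step, and put $T_0=T\cap K$. By \eqref{eq:sig} and \eqref{eq:two}, $\|\Gamma_{T_0}\|^2=\|\Gamma_T\|^2>C_1\psi(|T|)$. In particular $T_0\neq\emptyset$. If $T_0\ne T$, then $T_0$ is not significant, by minimality. So \eqref{eq:two} gives $\|\Gamma_{T_0}\|^2\le8C_1\psi(|T_0|)$.

In either case $\psi(|T|)\le8\psi(|T_0|)$, and hence $\ell(|T|)\le64\,\ell(|T_0|)$. Since $\ell(xs)\le x\log(e/x)\,\ell(s)$ for $0<x\le1$, it follows that $|T_0|\ge|T|/500$. The added sets are disjoint, so $|J_a|\le500k$.

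$2^\circ$ \emph{The rows missed by $J_a$.} Put $t_0=t\wedge k$, and split $K\setminus J_a$ into at most $2k/t_0$ sets of size at most $t_0$. None of them is significant. By \eqref{eq:two},
\begin{equation}\label{eq:Ja}
\|\Gamma_{J_a^c}\|^2\le16C_1\frac{k}{t_0}\psi(t_0)=16C_1\Big(\sqrt{\frac{mk^2}{t_0}\log\frac{ep}{t_0}}+k\log\frac{ep}{t_0}\Big).
\end{equation}

$3^\circ$ \emph{The set $J_b$.} Let $z_i$ be the rows of $Z$. The indicator of $K$ is feasible in \eqref{eq:sdp}, because $\sum_{i\notin K}z_iz_i'\preceq Z'Z$. Hence $\sum_i\omega_i\le2k$ and $|J_b|\le4k$. Using feasibility of $\omega$ and $Z'Z\succeq(p-C_1\varphi_m)I$, we get
\begin{align*}
\sum_{i\in K}(1-\omega_i)y_iy_i'&\preceq(p+C_1\varphi_m)I-\sum_{i\notin K}(1-\omega_i)z_iz_i'\\
&\preceq2C_1\varphi_mI+\sum_{i\in K}z_iz_i'+\sum_i\omega_iz_iz_i' .
\end{align*}
The vector $\omega$ is a convex combination of indicators of sets of size at most $2k$. By \eqref{eq:noise}, the last two sums thus have norm $O(m+\ell)$. On $K\setminus J_b$ we have $1-\omega_i>1/2$, so $\|Y_{K\setminus J_b}\|^2\lesssim\varphi_m+\ell$. Subtracting the noise gives
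\begin{equation}\label{eq:Jb}
\|\Gamma_{J_b^c}\|^2\lesssim\varphi_m+\ell .
\end{equation}

$4^\circ$ If $\kappa^2<p$, then $t_0\ge k^2/p$. So $k\log(ep/t_0)\le2\ell$, and \eqref{eq:Ja} proves the claim. If $\kappa^2=p$, then $k^2\log(ep)\ge p$, which implies $\ell\gtrsim\sqrt{p\log p}$. When also $m\le2p$, we have $\varphi_m\lesssim\sqrt{pm}+\ell$, and \eqref{eq:Jb} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:S}, \ref{thm:r} and \ref{thm:V}]
Write $X=UA'+Z$, where $A=V\Lambda^{1/2}$, and $U\in\RR^{n\times r}$ and $Z$ are independent standard Gaussian matrices. With $B=A/\sqrt2$ we have $X_j=UB'+Z_j$ for $j=0,1$, where $U$, $Z_0$ and $Z_1$ are independent and standard Gaussian. Put
\[
\delta=\kappa/\sqrt n,\qquad\xi=\|U'U/n-I_r\|,\qquad E=\kappa\sqrt r+\ell .
\]
By \eqref{eq:DS}, $\Ex\xi^2\lesssim r/n$. Since $r\vee\log p\le\ell\le c_0n$, also $\xi\le1/2$ with probability at least $1-2p^{-\gamma}$.

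Let $P_U$ be the projection onto the column space of $U$. Conditionally on $U$, apply Lemma~\ref{lem:gauss} to $Z'$ and $Z_0'$ with $P_T=P_U$, and apply Proposition~\ref{prop:select} to $X_0'=BU'+Z_0'$. Conditionally on $(U,Z_0)$,
\[
Y=\Gamma+Z_1'L,\qquad\Gamma=BU'L,
\]
and $Z_1'L$ is standard Gaussian. Apply the lemma and the proposition to $Y$ as well. Let $\mathcal E$ be the event that $\xi\le1/2$ and all these conclusions hold. Then $\Pr(\mathcal E^c)\le Cp^{-\gamma}$. We work on $\mathcal E$ until the last step.

$1^\circ$ \emph{At most $r$ vectors are kept from each set.} If a unit vector $x$ is supported on $J_j$ and $B'x=0$, then $|X_0x|^2=|Z_0x|^2\le n+C_1\psi_n(|J_j|)$. The condition $B'x=0$ has codimension at most $r$, so $r_j\le r$. Thus $\wh r\le r$, and $L$ has at most $2r\le2p$ columns. Proposition~\ref{prop:select} now gives
\begin{equation}\label{eq:stage2}
|\wh J|\le Ck,\qquad\|\Gamma_{\wh J^c}\|^2\lesssim E .
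\end{equation}

$2^\circ$ \emph{One of the two sets captures the signal.} Let $J=J_2$ if $\kappa^2=p<n/2$, and $J=J_1$ otherwise. In both cases
\begin{equation}\label{eq:J}
\ell(|J|)\lesssim\kappa^2\wedge n\le n\delta,\qquad\|B_{J^c}\|^2\lesssim\delta .
\end{equation}
For $J_2$ this is immediate. For $J_1$ it follows from Proposition~\ref{prop:select}, since $\sigma_r(U)^2\ge n/2$ and $\ell\le\kappa^2\wedge n$. By \eqref{eq:noise},
\begin{equation}\label{eq:cross}
\psi_n(|J|)\lesssim n\delta,\qquad\|P_UZ_0\Pi_J\|^2\lesssim n\delta,\qquad\|Z_0\Pi_J\|^2\lesssim n .
\end{equation}

Let $V_0$ hold the right singular vectors of $X_0\Pi_J$ that correspond to the left singular vectors kept, and put $P_0=V_0V_0'$. The columns of $X_0V_0$ lie in the column space of $L$. If a unit vector $x$ is supported on $J$ and orthogonal to $V_0$, then
\[
n+C_1\psi_n(|J|)\ge|X_0x|^2\ge\tfrac12|UB'x|^2-2|P_UZ_0x|^2+n-C_1\psi_n(|J|).
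\]
By \eqref{eq:cross} this gives $|B'x|^2\lesssim\delta$. Together with \eqref{eq:J}, we obtain
\begin{equation}\label{eq:capture}
\|B'(I-P_0)\|^2\lesssim\delta .
\end{equation}
We also record, again from \eqref{eq:cross}, that for every vector $z$,
\begin{equation}\label{eq:scores}
U'X_0V_0=U'UB'V_0+R\quad\text{with }\|R\|\lesssim n\sqrt\delta,\qquad|X_0V_0z|\lesssim\sqrt n\,\big(|B'V_0z|+|z|\big).
\end{equation}

$3^\circ$ \emph{The rank.} If $r=0$, then $\wh r=0$ by $1^\circ$. Suppose that $\lambda_r\ge\beta\delta$ with $\beta$ large. Since $B'B\succeq(\lambda_r/2)I_r$, \eqref{eq:capture} gives $\sigma_r(B'V_0)^2\ge\lambda_r/4$. So $V_0$ has exactly $r$ columns and $\wh r=r$. This proves Theorem~\ref{thm:r}.

$4^\circ$ \emph{The subspace.} Still assuming $\lambda_r\ge\beta\delta$, let $z\in\RR^r$ be a unit vector and put $u=|B'V_0z|\ge\sqrt{\lambda_r}/2$. By \eqref{eq:scores}, $|U'X_0V_0z|\ge nu/4$ and $|X_0V_0z|\lesssim\sqrt n(1+u)$. Hence, on an $r$-dimensional subspace of the column space of $L$, the map $U'$ expands lengths by at least $c\sqrt{n\lambda_r/(1+\lambda_r)}$. Therefore
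\[
\sigma_r(\Gamma)^2\ge\sigma_r(B)^2\,\sigma_r(U'L)^2\gtrsim\frac{n\lambda_r^2}{1+\lambda_r},
\]
and the column space of $\Gamma$ is $\mathrm{span}(V)$. Let $\wh\Gamma=\Pi_{\wh J}Y$. By \eqref{eq:stage2} and \eqref{eq:noise}, $\|\wh\Gamma-\Gamma\|^2\lesssim E$. Since $\Gamma$ has rank $r$,
\[
\|(I-\wh V\wh V')\Gamma\|\le\sigma_{r+1}(\wh\Gamma)+\|\wh\Gamma-\Gamma\|\le2\|\wh\Gamma-\Gamma\| .
\]
The two projections have equal rank, so
\begin{equation}\label{eq:Vgood}
\|\wh V\wh V'-VV'\|^2=\|(I-\wh V\wh V')V\|^2\le\frac{4\|\wh\Gamma-\Gamma\|^2}{\sigma_r(\Gamma)^2}\lesssim\frac{(1+\lambda_r)E}{n\lambda_r^2}.
\end{equation}

$5^\circ$ \emph{The covariance matrix.} We now drop the assumption on $\lambda_r$. Let $H=\Pi_{\wh J^c}B$ and $\Delta=\|HB'\|$. Then $\|H\|^2=\|HB'\Pi_{\wh J^c}\|\le\Delta$. By \eqref{eq:scores},
\[
nHB'V_0=(HU'L)(L'X_0V_0)-H(U'U-nI)B'V_0-HR .
\]
Here $\|HU'L\|^2\lesssim E$ by \eqref{eq:stage2}, and $\|X_0V_0\|^2\lesssim n(1+\lambda)$. Adding the contribution of $HB'(I-P_0)$, which is controlled by \eqref{eq:capture}, we find
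\[
\Delta\lesssim\sqrt{(1+\lambda)E/n}+\sqrt\Delta\,\big(\xi\sqrt\lambda+\sqrt\delta\big).
\]
Solving this inequality gives
\[
\Delta^2\lesssim(1+\lambda)E/n+\lambda^2\xi^2+\delta^2 .
\]
Replacing $\Sigma$ by the identity outside $\wh J\times\wh J$ changes it by at most $2\|\Pi_{\wh J^c}AA'\|=4\Delta$ in norm. On $\wh J\times\wh J$ we use
\[
X'X/n-\Sigma=A(U'U/n-I)A'+(AU'Z+Z'UA')/n+(Z'Z/n-I).
\]
By \eqref{eq:noise} and $|\wh J|\le Ck$, this block has squared norm $O(\lambda^2\xi^2+(1+\lambda)\ell/n)$. Finally, $(1+\lambda)\kappa\sqrt r\le\kappa^2+2r+2\lambda^2r$ and $r\le\ell$. Hence
\begin{equation}\label{eq:Sgood}
\|\wh\Sigma-\Sigma\|^2\lesssim\frac{\kappa^2+(1+\lambda)\ell+\lambda^2r}{n}+\lambda^2\xi^2 .
\end{equation}

$6^\circ$ \emph{The event $\mathcal E^c$.} The subspace loss is at most one, and $p^{-\gamma}\le1/(n\lambda_r)$ under the conditions of Theorem~\ref{thm:V}. So \eqref{eq:Vgood} proves that theorem. Next, $\|\wh\Sigma\|\le1+\mathrm{Tr}(X'X/n)$, and thus $\Ex\|\wh\Sigma-\Sigma\|^4\lesssim p^4(1+\lambda)^4$. By the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes at most $C(1+\lambda)^2p^{2-\gamma/2}\le C(1+\lambda)^2/n$ to the risk. Together with \eqref{eq:Sgood} and $\Ex\xi^2\lesssim r/n$, this proves Theorem~\ref{thm:S}.
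\end{proof}

\subsection{Proofs of the Lower Bounds}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
For (a) and (b), add $r$ independent $N(0,1)$ coordinates to each sample. Both hypotheses then lie in the relevant parameter space. Reject if $\|\widetilde\Sigma-I\|>\theta/2$, or if $\widetilde r\ne0$. For (d), the two projections in (T2) are at distance $\zeta/\sqrt{1+\zeta^2}\ge\zeta/\sqrt2$. Reject if the estimate is farther than $\zeta/3$ from the null projection. In (a) and (d) the errors vanish by Markov's inequality.

For (c), add to each of the first $n$ samples $r-1$ independent coordinates of variance $1+\lambda$ and one of variance $1$. Under $H_1$ the covariance matrix lies in $\Theta_0$, and the $N\times N$ block of $VV'$ on the original coordinates is $ww'$. Let $\wh w$ be a leading unit eigenvector of the same block of the estimate. Then $\langle\wh w,w\rangle^2\to1$ in probability. Reject if the second moment of the other $n$ samples along $\wh w$ exceeds $1+\lambda/4$. Given $\wh w$, this statistic is $\chi^2_n/n$ times a factor that equals $1$ under $H_0$ and, with probability tending to one, exceeds $1+\lambda/2$ under $H_1$. Both errors vanish because $n(\lambda\wedge1)^2\to\infty$.
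\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
$1^\circ$ \emph{Reduction to one overlap.} Whiten the data with the null covariance matrix, which preserves degrees. Regard $g$ and $w$ as vectors on disjoint blocks of coordinates. Both alternatives then have covariance $I+M$ with
\[
M=\alpha(gw'+wg')+\theta ww'.
\]
In (T1), $\alpha=0$. In (T2), $\alpha=\lambda_0\zeta/\sqrt{1+\lambda_0}$ and $\theta=\lambda_0\zeta^2$. Put
\[
\rho^2=4n\theta^2+32n^2\alpha^4/r .
\]
In both parts of the theorem $\rho\le C'c\,\lk_D$, for an absolute constant $C'$. For part (b), this holds because $n\alpha^2\le c\,\lk_D\sqrt r$ and
\[
n\theta^2\le c^2\lk_D^2\,\frac{r(1+\lambda)^2}{n\lambda^2}\le4c^2\lk_D^2,
\]
where we used $r\le n\wedge n\lambda^2$.

Let $x=\langle w,\widetilde w\rangle$ and $y=\langle g,\widetilde g\rangle$ be the overlaps of two independent draws. The nonzero eigenvalues of $M\widetilde M$ are the squares of the nonzero eigenvalues of
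\[
\begin{bmatrix}0&\alpha x\\ \alpha y&\theta x\end{bmatrix}.
\]
These squares have modulus at most $u=2\theta^2x^2+2\alpha^2|xy|$. So the coefficient of $z^j$ in Lemma~\ref{lem:det} is bounded in modulus by that of $(1-zu)^{-n}$. For $j\le n$ the latter is at most $(2nu)^j/j!$.

Write $\exp_D(v)=\sum_{j\le D}v^j/j!$. We have $2nu\le ry^2/8+\rho^2x^2$, and $\exp_D(v+v')\le e^{v}\exp_D(v')$ for $v,v'\ge0$. The even moments of $\sqrt r\,y$ are at most those of a standard normal variable, so $\Ex e^{ry^2/8}\le2$. Hence
\[
\Adv_D^2\le2\,\Ex\exp_D(\rho^2x^2).
\]

$2^\circ$ \emph{The overlap.} From $v^j/j!\le(ev/j)^j\le\exp(2\sqrt{jv}-j)$ we get
\begin{equation}\label{eq:trunc}
\exp_D(v)\le2\exp\big(v\wedge2\sqrt{Dv}\big).
\end{equation}
The variable $G=bx$ is a sum of $H$ independent signs, where $H$ is the size of the intersection of the two supports. This is the stopped random walk of \cite{CMW15}. Put $h=b^2/N$. By the comparison of sampling with and without replacement \cite[Theorem 4]{Hoe63},
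\begin{equation}\label{eq:mgf}
\Ex e^{sG}=\Ex(\cosh s)^H\le\exp\big(h(\cosh s-1)\big).
\end{equation}
Let $q=\rho/b$, so that $\rho^2x^2=q^2G^2$. Since $N\asymp p$ and $b\asymp k$, a small enough $c$ ensures
\[
q^2h\le\tfrac18,\qquad2q\sqrt D\le\tfrac18\log(e+1/h).
\]

If $h\le1$, take $s=\log(e+1/h)$. Then \eqref{eq:trunc} and \eqref{eq:mgf} give
\[
\Ex\exp_D(q^2G^2)\le2\,\Ex e^{s|G|}\le4\exp(he^s)\le4e^{e+1}.
\]
If $h>1$, then $2q\sqrt D\le1/4$. Put $F=G^2/(4h)\wedge|G|/2$. By \eqref{eq:trunc}, $\exp_D(q^2G^2)\le2e^{F/2}$. By \eqref{eq:mgf}, $\Ex e^{sG}\le e^{hs^2}$ for $|s|\le1$, and the Chernoff bound gives $\Pr(F\ge v)\le2e^{-v}$. So $\Ex e^{F/2}\le3$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
(a) Append standard Gaussian rows to $Y$ until it has $n$ rows. Draw a Haar orthogonal matrix $O$, a variable $\chi$ with $\chi^2\sim\chi^2_n$, and a standard Gaussian matrix $W$, all independent. With $\omega=1\wedge(\sqrt\theta\,\chi/s)$, output
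\[
\omega\,OY+\sqrt{1-\omega^2}\,W .
\]
The noise in the output is standard Gaussian and independent of $(O,\chi,g,w)$. Under $H_1$, on the event $\chi^2\le2n$, the signal is $\sqrt\theta\,fw'$ with $f=\chi Og$, where $g$ is padded with zeros. The vector $f$ is $N(0,I_n)$ and independent of $(g,w)$. Since $\Pr(\chi^2>2n)\to0$, the output is within $o(1)$ of (T1).

(b) Split the data of (T2) as $[X_\mathrm{I},X_\mathrm{II}]$, with $r$ and $N$ columns. Under both hypotheses $X_\mathrm{I}$ has independent $N(0,1+\lambda_0)$ entries. Under $H_0$, $X_\mathrm{II}$ is an independent standard Gaussian matrix. Under $H_1$, Gaussian conditioning gives
\begin{equation}\label{eq:cond}
X_\mathrm{II}=\alpha_1X_\mathrm{I}\,gw'+\sqrt{\theta_1}\,fw'+Z,\qquad\alpha_1=\frac{\lambda_0\zeta}{1+\lambda_0},\quad\theta_1=\frac{\lambda_0\zeta^2}{1+\lambda_0},
\end{equation}
where $f\sim N(0,I_n)$ and the standard Gaussian matrix $Z$ are independent of each other and of $(X_\mathrm{I},g,w)$.

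Given $Y$, form $(Y\pm W)/\sqrt2$ with a fresh standard Gaussian $W$. These are two instances $Y_1,Y_2$ of $\mathrm G(r,s/\sqrt2)$ with the same $(g,w)$ and independent noise. Draw $X_\mathrm{I}$ and put $Q=\sqrt2\,\alpha_1X_\mathrm{I}/s$. With probability $1-o(1)$ we have $\|X_\mathrm{I}\|^2\le9n(1+\lambda_0)$, and then
\[
\|Q\|^2\le\frac{18n\lambda_0^2\zeta^2}{(1+\lambda_0)s^2}\le\frac12 .
\]
If this bound fails, set $Q=0$. The condition on $\zeta$ also gives $\theta_1\le s^2/(36n\lambda)$.

If $\lambda\ge1$, apply part (a) to $Y_2$ with $\theta=2\theta_1\le s^2/(4n)$, and call the result $R$. Otherwise let $R$ be a fresh $n\times N$ standard Gaussian matrix. In the latter case, given $w$, the Kullback--Leibler divergence of $N(0,I+2\theta_1ww')^{\otimes n}$ from the law of $R$ is at most $n\theta_1^2\le s^4/(n\lambda^2)\to0$. In either case we may therefore take $R$ to be standard Gaussian under $H_0$, and $\sqrt{2\theta_1}\,fw'$ plus standard Gaussian noise under $H_1$. With a further standard Gaussian matrix $\widetilde W$, output $X_\mathrm{I}$ and
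\[
X_\mathrm{II}=QY_1+\big(\tfrac12I_n-QQ'\big)^{1/2}\widetilde W+R/\sqrt2 .
\]
Given $X_\mathrm{I}$, the noise has independent columns with covariance $QQ'+(\frac12I-QQ')+\frac12I=I$. The signal is zero under $H_0$, and is that of \eqref{eq:cond} under $H_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bpc}]
Suppose that one of the claims fails along a subsequence. We pass to further subsequences freely, and in each case contradict Lemma~\ref{lem:rk} with $\epsilon_0=\epsilon/4$. Note that $\kappa^2\le k^2\log(ep)\le k^2\ell$ and $n\ge k$.

(a) By \eqref{eq:stat}, the claim can fail only if $\kappa^2\gtrsim p^\epsilon\ell$ and the risk is $O(p^{-\epsilon}(\kappa^2/n\wedge\lambda^2))$. The first condition forces $k\ge p^{\epsilon_0}$ for large $p$. Take $m=n$, $s^2=p^{-\epsilon_0}\kappa\sqrt n$ and $\theta=\lambda\wedge s^2/(2n)$. The risk is $O(p^{-\epsilon/2}\theta^2)$. By Propositions~\ref{prop:test}(a) and \ref{prop:red}(a), a polynomial-time test solves $\mathrm G(n,s)$.

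(b) If $n\lambda^2\le\beta_0\ell$, the statistical bounds apply. Otherwise $n(\lambda\wedge1)^2\to\infty$ and $\kappa^2\ge\beta_0p^{2\epsilon}\ell$, so again $k\ge p^{\epsilon_0}$. Take $m=2n$ and $s^2=p^{-\epsilon_0}\kappa\sqrt{2n}$. Then $\lambda\le s^2/(4n)$ for large $p$. If either error tends to zero, then Proposition~\ref{prop:test}(b) or (c) solves (T1) with $\theta=\lambda$ and $2n$ samples. Proposition~\ref{prop:red}(a) then solves $\mathrm G(2n,s)$.

(c) If $r\le p^\epsilon$, then $p^{-\epsilon}\kappa\sqrt r=o(\ell)$ and the claim follows from \eqref{eq:stat}. So let $r>p^\epsilon$. By \eqref{eq:stat}, the claim can fail only if the risk is at most a constant times
\[
p^{-\epsilon}\Big(\frac{(1+\lambda)\kappa\sqrt r}{n\lambda^2}\wedge1\Big).
\]
Take $m=r$, $s^2=p^{-\epsilon_0}\kappa\sqrt r$ and
\[
\zeta^2=1\wedge(\tau-1)\wedge\frac{s^2(1+\lambda)}{36n\lambda^2}.
\]
Then the risk is $o(\zeta^2)$. If $n\lambda^2\ge\kappa^2r$, then $s^4=o(n\lambda^2)$, so Proposition~\ref{prop:red}(b) applies under either assumption of the theorem. Together with Proposition~\ref{prop:test}(d), it gives a polynomial-time test that solves $\mathrm G(r,s)$.
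\end{proof}

\end{document}
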